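# Worst-case tardiness for global EDF on multiprocessors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how late a job can finish when recurrent tasks are scheduled by the global Earliest-Deadline-First (EDF) policy on $m$ identical processors that are not overloaded. Let $C$ be the largest execution time and $H_k$ the $k$th harmonic number. The supremum of the tardiness is exactly $H_{m-1}C$ with preemption and exactly $(H_{m-1}+1)C$ without it. For the quantum-based version of EDF, known as EPDF, it is $\log_2m+O(1)$ quanta. In particular, none of these policies has a tardiness bound independent of $m$. The lower bounds come from fully loaded systems in which the state of each large task is recovered from one scalar frontier by a reflection formula.

*Key words and phrases:* earliest deadline first, multiprocessor scheduling, Pfair scheduling, real-time systems, reflection map, tardiness.

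## 1. Introduction

### 1.1. Background and the global EDF model

Many real-time applications consist of tasks that repeatedly release jobs with deadlines. Video decoding and signal processing are examples. Such applications can tolerate a missed deadline if the *tardiness*, the time by which it is missed, has a known bound.

On one processor, preemptive EDF meets every deadline of a periodic task system that does not overload it [14]. On $m$ processors, *global EDF* runs the $m$ ready jobs with the earliest deadlines. It can miss deadlines, because a task cannot use two processors at once [9]. Devi and Anderson [7] proved in 2005 that tardiness is nevertheless bounded whenever the total utilization is at most $m$. Their bound is linear in $m$.

Finding tight bounds has been an open problem since then; see [2]. The upper bounds have been improved [11, 17], but the lower bounds known to us give only a small constant multiple of the largest execution time. They leave open whether tardiness grows with $m$ at all. This paper finds the exact worst case for every $m$.

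Our approach has a parallel in the study of the single-server EDF queue with reneging by Kruk, Lehoczky, Ramanan and Shreve [13]. They compare the queue pathwise with a reference system given by an explicit reflection map, whose regulator records a running maximum of late work. In heavy traffic, the whole state is then determined by one scalar, the *frontier*, which separates the deadlines that have received service from those that have not (see also [10]).

With one server, the work on the urgent side of the frontier is negligible. With several servers and sequential tasks it need not be. We show, for a suitable family of systems, that the delay of each large task is still a running maximum driven by the common frontier. A task of utilization close to one therefore remembers a peak of the frontier for a long time. When the tasks have very different memory lengths, these peaks accumulate. All our arguments are deterministic.

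### 1.2. Tardiness formulas

Let $C$ be the largest execution time and $H_k=1+\frac12+\cdots+\frac1k$. We prove

$$\text{Worst-case tardiness of preemptive global EDF}=H_{m-1}\,C, \tag{1.1}$$

$$\text{Worst-case tardiness of nonpreemptive global EDF}=(H_{m-1}+1)\,C. \tag{1.2}$$

Thus forbidding preemption costs exactly one execution time in the worst case, whatever the number of processors. The table gives these values in units of $C$, together with the largest value of the preemptive bound of [7].

| $m$ | 4 | 8 | 16 | 64 |
|---|---|---|---|---|
| Bound of [7] | 2.5 | 4.5 | 8.5 | 32.5 |
| (1.1) | 1.83 | 2.59 | 3.32 | 4.73 |
| (1.2) | 2.83 | 3.59 | 4.32 | 5.73 |

In Pfair scheduling [4], tasks are cut into unit quanta, each with its own deadline. EDF applied to these quanta is called Earliest-Pseudo-Deadline-First (EPDF). We prove

$$\text{Worst-case tardiness of EPDF}=\log_2m+O(1)\ \text{quanta}. \tag{1.3}$$

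### 1.3. Related work and outline of paper

The closest earlier result is Valente's *harmonic bound* [17] for preemptive global EDF. The upper bound in (1.1) is essentially its worst case over the task parameters, and we claim no novelty for that inequality. Our proof of it uses the lag comparison of [7] and Valente's idea of bounding the total lag of subsets of tasks. We include the proof because we extend it to the other two policies. To our knowledge, all three lower bounds are new, as are the upper bounds in (1.2) and (1.3).

Tight results were previously obtained for special classes: periodic systems in which every period divides the largest one [2], and systems of identical tasks [5]. For EPDF, Srinivasan and Anderson [16] conjectured a tardiness of at most one quantum. Devi and Anderson [8] refuted this with examples having a tardiness of a few quanta. By (1.3), no constant can replace one.

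Harmonic sums produced by repeated averaging are familiar from cup games and from the analysis of proportionate fair scheduling by Adler et al. [1]. Our final averaging step is of this kind. A different line of work forbids tardiness and supplies extra speed or extra processors instead [6, 12, 15].

Section 2 defines the models and Section 3 states the results. Section 4 compares EDF with a fluid reference system. Section 5 constructs the fully loaded systems and derives the reflection formula. Section 6 proves the main theorems.

## 2. The model, assumptions and notation

### 2.1. Notation

Throughout, $m\ge2$ and $H_0=0$. We write $x\vee y$ and $x\wedge y$ for the maximum and minimum, and $x^+=x\vee0$. Schedules are right-continuous and change finitely often on bounded intervals. A statement holds *at $t-$* if it holds on some interval $(t-h,t)$, $h>0$.

### 2.2. The sporadic model

There are $m$ unit-speed processors and finitely many tasks. Task $i$ has an execution time $C_i>0$, a period $T_i\ge C_i$ and a utilization $u_i=C_i/T_i$. We assume

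$$\sum_iu_i\le m, \tag{2.1}$$

and put $C=\max_iC_i$.

Task $i$ releases jobs at nonnegative times that are at least $T_i$ apart. Each job needs at most $C_i$ units of processing, and its deadline is $T_i$ after its release. The system is *synchronous periodic* if task $i$ releases a job of size $C_i$ at each of the times $0,T_i,2T_i,\dots$.

A job is *pending* if it is released and unfinished. The earliest pending job of a task is its *current* job. Only current jobs may execute, each on one processor at a time. A current job that is not executing is *waiting*. A job with deadline $d$ and completion time $f$ has tardiness $(f-d)^+$.

*Preemptive global EDF* always executes the $m$ current jobs with the earliest deadlines, or all current jobs if there are fewer. Under *nonpreemptive global EDF*, a started job runs to completion, and a free processor immediately starts a waiting job with the earliest deadline.

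### 2.3. The Pfair model

Here task $i$ has a rational utilization $u_i\in(0,1]$, and (2.1) holds. Its $k$th job has size one, release time $\lfloor(k-1)/u_i\rfloor$ and deadline $\lceil k/u_i\rceil$. For an integer $d\geq 0$, the task has $\lfloor u_id\rfloor$ jobs with deadline at most $d$.

In each slot $[n,n+1)$, EPDF executes the $m$ current jobs with the earliest deadlines, or all of them if there are fewer.

## 3. Main results

For comparison, we first recall the standard bound. It is not used in our proofs.

**Proposition 3.1** (Devi and Anderson [7]). *Under preemptive global EDF, every job has tardiness at most*

$$C+\frac{(m-1)C-\min_iC_i}{m-(m-2)\max_iu_i}.$$

The upper bounds in the next three theorems hold however deadline ties are broken.

**Theorem 3.2.** *Under preemptive global EDF, every job has tardiness at most $H_{m-1}C$. For every $\gamma>0$, there is a synchronous periodic system in which some job has tardiness at least $(H_{m-1}-\gamma)C$, whichever fixed order of the tasks is used to break ties.*

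**Theorem 3.3.** *Under nonpreemptive global EDF, every job has tardiness at most $(H_{m-1}+1)C$. For every $\gamma>0$, there is a task system such that, for each fixed tie-breaking order of the tasks, some release pattern produces tardiness at least $(H_{m-1}+1-\gamma)C$.*

**Theorem 3.4.** *Under EPDF, every job has tardiness at most $\lceil\log_2m\rceil+2$. If ties are broken in favor of smaller utilization, there is a system of $m+1$ tasks in which some job has tardiness at least $\log_2m-4$.*

Section 6.1 proves the upper bounds in Theorems 3.2 and 3.3. Sections 6.2 and 6.3 prove their lower bounds, and Section 6.4 proves Theorem 3.4.

**Remark 3.5.** In the systems used for Theorem 3.2, all periods are arbitrarily close to $C$. Tardiness is therefore not bounded by a universal multiple of the largest period either. These systems have very long hyperperiods, and we make no claim about typical workloads.

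Some condition on ties is necessary in the lower bound of Theorem 3.4, since the tie-breaking rule PD² meets all deadlines [3].

## 4. The reference system

This section treats the three policies together. Put $\beta=1$ for nonpreemptive EDF and $\beta=0$ for the other two. In the Pfair model, $C=1$.

### 4.1. Definition and properties

Let $E_i(t)$ be the work executed on task $i$ by time $t$. Let $W_i(d)$ be the total size of its jobs with deadline at most $d$.

We define the reference work $V_i(t)$ as follows. In the sporadic model, it is the work done by time $t$ if each job is served at a constant rate between its release and its deadline. In the Pfair model, $V_i(t)=u_it$. In both cases $V_i(0)=0$, the function $V_i$ is nondecreasing and $u_i$-Lipschitz, and

$$W_i(t)\le V_i(t)\le\text{work of task $i$ released by time $t$}. \tag{4.1}$$

The *lag* of task $i$ is $\ell_i=V_i-E_i$. It is continuous, and it does not increase while the task executes. By (4.1), a task with positive lag has a pending job.

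If $d$ is a deadline of task $i$, then $V_i(d)=W_i(d)$ in the sporadic model, and $V_i(d)\le W_i(d)+1$ in the Pfair model. Hence, if the current job at $t-$ has deadline $d$,

$$\ell_i(t)\le(t-d)^++C', \tag{4.2}$$

where $C'=C$ in the sporadic model and $C'=2$ in the Pfair model. In both models, any two deadlines $d\le d'$ of task $i$ satisfy

$$W_i(d')-W_i(d)\le d'-d. \tag{4.3}$$

### 4.2. Comparison results

Fix an integer horizon $t_1$. For $0\le k\le m-1$, let

$$S_k=\max_{0\le t\le t_1}\ \max_{|K|\le k}\ \sum_{i\in K}\ell_i(t),$$

where $K$ ranges over sets of tasks. Thus $0=S_0\le S_1\le\cdots$. Put

$$L=\max_{0\le k\le m-1}\bigl(S_k+\beta(m-k)C\bigr). \tag{4.4}$$

**Lemma 4.1.** *Let $d<t\le t_1$, and suppose that a job with deadline at most $d$ is waiting at $t-$. Let $K$ be a set of tasks, each of which has at $t-$ a current job with deadline at most $d$. Then*

$$\sum_{i\in K}\bigl(V_i(d)-E_i(t)\bigr)+m(t-d)\le L.$$

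*Proof.* Call a job *urgent* if its deadline is at most $d$. Call a time *open* if at most $m-1$ tasks have pending urgent jobs and all of these tasks are executing. At a time that is not open, no processor idles. At such a time, no nonurgent job executes if $\beta=0$, and none starts if $\beta=1$.

We first show that no time in $[d,t)$ is open. All urgent jobs are released by $d$, so after an open time $s\ge d$ no urgent job waits again. This is immediate if $\beta=0$. If $\beta=1$, an urgent job can become current after $s$ only when its predecessor frees a processor, and it then takes precedence over all nonurgent jobs. Since an urgent job waits at $t-$, there is no such $s$ in $[d,t)$.

Now cut both systems at the deadline $d$. For $s\le t$, put

$$G_i(s)=\begin{cases}V_i(s\wedge d)-E_i(s),&i\in K,\\ \bigl(V_i(s\wedge d)\wedge W_i(d)\bigr)-\bigl(E_i(s)\wedge W_i(d)\bigr),&i\notin K,\end{cases}$$

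and let $G=\sum_iG_i$. Tasks in $K$ execute only urgent jobs before $t$. In both cases, therefore, the subtracted term is the urgent work executed by time $s$.

If task $i$ has a pending urgent job at $s<t$, then $G_i(s)\le\ell_i(s)$. Otherwise $G_i(s)\le0$ by (4.1). For $i\notin K$, this is because all its released urgent work is complete. For $i\in K$, it is because the task then has no pending job at all.

Let $s_0\le d$ be the supremum of the open times before $t$, and let $k\le m-1$ be the number of tasks with pending urgent jobs at $s_0-$. If there is no open time before $t$, take $s_0=k=0$. By continuity, $G(s_0)\le S_k$.

During $[s_0,t)$ no processor idles, and nonurgent jobs receive at most $\beta(m-k)C$ units of processing. By (2.1), the reference terms in $G$ grow by at most $m(d-s_0)$. Consequently,

$$G(t)\le S_k+\beta(m-k)C-m(t-d)\le L-m(t-d).$$

Finally, (4.1) gives $G_i(t)\ge0$ for $i\notin K$. ∎

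**Lemma 4.2.** *For each $1\le k\le m-1$, there is $x\ge0$ such that*

$$S_k\le S_{k-1}+x+C'\qquad\text{and}\qquad S_k\le L-(m-k)x. \tag{4.5}$$

*In the Pfair model, $x$ can be taken to be an integer.*

*Proof.* If $S_k=S_{k-1}$, take $x=0$. Otherwise let $t>0$ be the earliest time at which $S_k$ is attained, and let $K$ attain it. Then $|K|=k$, and every task in $K$ has positive lag at $t$. Each therefore has a current job at $t-$.

The total lag of $K$ is smaller before $t$, so one of these jobs is waiting at $t-$. Let $d$ be the latest of their deadlines and put $x=(t-d)^+$.

Applying (4.2) to a task with deadline $d$ gives the first inequality. The second is trivial if $x=0$. If $x>0$, it follows from Lemma 4.1 and $V_i(t)\le V_i(d)+x$.

In the Pfair model, lags are linear on each slot, so $t$ is an integer. ∎

**Lemma 4.3.** *A job completed by time $t_1$ has tardiness at most*

$$S_1\vee\frac{L+(m-1)C}{m}.$$

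*Proof.* Let the job belong to task $i$, with deadline $d'$ and completion time $f>d'$. If the task executes throughout $[d',f)$, then

$$f-d'=W_i(d')-E_i(d')\le\ell_i(d')\le S_1.$$

Otherwise let $t\in(d',f)$ be the end of its last waiting interval before $f$. Let the current job at $t-$ have deadline $d\le d'$ and remaining size $\rho=W_i(d)-E_i(t)\le C$.

By (4.3), $f-t\le\rho+d'-d$. Lemma 4.1 with $K=\{i\}$ gives $\rho+m(t-d)\le L$. Hence

$$f-d'\le\rho+t-d\le\frac{L+(m-1)\rho}{m}.\qquad∎$$

Every job is eventually completed, since only finitely many jobs have deadlines no later than its own. Bounds independent of $t_1$ therefore apply to all jobs.

## 5. The fully loaded system

### 5.1. Construction

Let $R=4m+8$, and let $P\ge2R$ be an integer that will be taken large. Constants in $O(\cdot)$ depend only on $m$. Put

$$P_i=P^{i-1}\quad(1\le i\le m),\qquad\varepsilon=\sum_{i=2}^m\frac1{P_i}\le\frac2P.$$

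There are $m-1$ *heavy tasks*, indexed by $i=2,\dots,m$. They are synchronous periodic, with

$$C_i=1,\qquad T_i=\frac{P_i}{P_i-1},\qquad u_i=1-\frac1{P_i}.$$

Let $\zeta\in[0,1/(PP_m)]$ be rational. It will be zero except in Section 6.3. Choose a positive integer $Q$, divisible by $P_m$ and by $P_2-1,\dots,P_m-1$, such that $Q\zeta$ is an integer. Put $\eta=1/Q\le1/P$.

There are $Q(1+\varepsilon-\zeta)>m$ *light tasks*, each with period $1$ and execution time $\eta$. *Round $n$* consists of one job from each light task, released at $n-1$ and due at $n$. In Section 6.3 some rounds will be canceled.

The total utilization is $m-\zeta$, and $C=1$. Ties are broken by any fixed order of the tasks. All release times and sizes are multiples of $\eta$, so the schedule is constant on *slots* $[k\eta,(k+1)\eta)$, and each light job occupies one slot.

The results of Section 5.2 hold with or without preemption. They also allow additional jobs whose release times and sizes are multiples of $\eta$.

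### 5.2. The frontier and the reflection formula

For a released round $n$, let $g(n)$ be the time at which its last job is completed. Define

$$z(n)=g(n)-n,\qquad X_i(n)=g(n)-E_i(g(n))\quad(2\le i\le m).$$

Thus $X_i(n)$ is the time before $g(n)$ during which heavy task $i$ does not execute. It is nondecreasing in $n$.

The next lemma shows that service passes the deadline $n$ only in the last slot before $g(n)$. For this reason we call $z$ the frontier. It is measured as lateness, not as lead time.

**Lemma 5.1.** *Suppose that round $n$ is released.*

*(i) In every slot contained in $[n-1,g(n)-\eta)$, some light job with deadline at most $n$ is waiting.*

*(ii) No heavy or light job with deadline greater than $n$ executes before $g(n)-\eta$.*

*Proof.* The numbers of jobs completed by two light tasks never differ by more than one. Indeed, if one task is ahead at the start of a slot and executes in it, the other has a current job with an earlier deadline and also executes.

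For (i), choose a light task whose job in round $n$ is unfinished at the end of the slot. If it waits in the slot, we are done. Otherwise it had at least two unfinished jobs due by $n$ at the start of the slot. Every light task then had at least one, and there are more than $m$ light tasks.

For (ii), note that the deadlines of heavy task $i$ are multiples of $1/(P_i-1)=T_i-1$. A heavy job due after $n$ is therefore released no earlier than $n-1$. The same holds for a light job due after $n$. By (i), such a job cannot start before $g(n)-\eta$. ∎

Let $a$ be a positive multiple of $P_m$. We call the block $\{a,\dots,a+P_m\}$ *regular* if all its rounds are released and every processor executes heavy or light jobs throughout $[g(a),g(a+P_m))$. On such a block, put

$$Y_1(n)=z(n),\qquad Y_i(n)=X_i(n)-\frac n{P_i}\quad(2\le i\le m).$$

**Proposition 5.2.** *Let $s<n$ belong to a regular block. Then, for $2\le i\le m$,*

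$$\max_{s<k\le n}\Bigl(z(k)+\Bigl\lceil\frac k{P_i}\Bigr\rceil\Bigr)-\eta\ \le\ X_i(n)\ \le\ X_i(s)\vee\max_{s<k\le n}\Bigl(z(k)+\Bigl\lfloor\frac k{P_i}\Bigr\rfloor+1\Bigr). \tag{5.1}$$

*Moreover,*

$$\sum_{i=1}^mY_i(n)-\sum_{i=1}^mY_i(s)=O(1/P). \tag{5.2}$$

The two staircase functions in (5.1) differ only at multiples of $P_i$, where deadlines tie. Apart from this and an error of one slot, $X_i$ is the regulator of a one-sided reflection driven by $z$.

*Proof.* By Lemma 5.1(ii),

$$E_i(g(k))\le\lfloor u_ik\rfloor+\eta=k-\lceil k/P_i\rceil+\eta. \tag{5.3}$$

Since $X_i$ is nondecreasing, this proves the left inequality in (5.1).

For the right inequality, suppose that $X_i(k)>X_i(k-1)$. Let $[t-\eta,t)$ be the last slot in $[g(k-1),g(k))$ in which task $i$ does not execute.

By regularity, a light job executes in this slot. Its deadline is at least $k$, so $t-\eta\ge k-1$. All jobs of task $i$ due before $k$ are released by then. They must also be complete, since they would otherwise take precedence over the light job. Thus

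$$E_i(t)\ge\lceil u_ik\rceil-1=k-\lfloor k/P_i\rfloor-1.$$

It follows that $X_i(k)=t-E_i(t)\le z(k)+\lfloor k/P_i\rfloor+1$. Induction on $k$ completes the proof of (5.1).

During $[g(s),g(n))$, the processors execute $m(g(n)-g(s))$ units of work. Heavy task $i$ receives $g(n)-g(s)-X_i(n)+X_i(s)$. By Lemma 5.1(ii), the light tasks receive $(n-s)(1+\varepsilon-\zeta)+O(\eta)$. Equating the totals shows that the left side of (5.2) is $-\zeta(n-s)+O(\eta)$, which is $O(1/P)$. ∎

### 5.3. Separation of time scales

We observe task $j$ early in one of its cycles of length $P_j$, at a moment when all heavy tasks of smaller index are at the ends of their cycles. Given a multiple $a$ of $P_m$, define

$$a_m=a,\qquad a_{j-1}=a_j+RP_{j-1},\qquad b_j=a_{j-1}-1\qquad(j=m,\dots,2). \tag{5.4}$$

Then $P_j$ divides $a_j$, and $P_i$ divides $b_j+1$ for all $i<j$. Also,

$$a<b_m<\cdots<b_2<a+P_m,\qquad 0<b_j-a_j\le b_2-a_j\le2RP_{j-1}. \tag{5.5}$$

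**Lemma 5.3.** *Let $Y_1,\dots,Y_m$ be any sequences on $\{a,\dots,a+P_m\}$ that satisfy (5.2). Suppose that $Y_i(n)+n/P_i$ is nondecreasing for each $i\ge2$. Put $y_1=Y_1(b_2)$ and $y_j=Y_j(b_j)$ for $j\ge2$. Then*

$$\sum_{i<j}Y_i(b_j)\ge\sum_{i<j}y_i-O(1/P),\qquad2\le j\le m.$$

*Proof.* By monotonicity and (5.5),

$$Y_i(b_2)\ge Y_i(b_k)-2R/P\qquad\text{whenever }i\ge k\ge2.$$

Using this with $k=j$, together with (5.2), gives

$$\sum_{i<j}Y_i(b_j)\ge\sum_{i<j}Y_i(b_2)-O(1/P).$$

Now use it with $k=i$ for each $2\le i<j$. ∎

## 6. Proofs of the main results

### 6.1. The upper bounds in Theorems 3.2 and 3.3

We claim that

$$L\le m(H_m-1+\beta)C. \tag{6.1}$$

Put $\Delta_r=L-S_{m-r}$ for $1\le r\le m$, so that $\Delta_m=L$. For $r<m$, Lemma 4.2 provides $x\ge0$ such that

$$\Delta_r\ge\Delta_{r+1}-x-C\qquad\text{and}\qquad\Delta_r\ge rx.$$

Multiply the first inequality by $r$ and add the second. This gives

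$$\frac{\Delta_r}r\ge\frac{\Delta_{r+1}}{r+1}-\frac C{r+1}.$$

Hence $\Delta_r/r\ge L/m-(H_m-1)C$ for every $r$. By (4.4), $\Delta_r=\beta rC$ for some $r$, and (6.1) follows.

Eliminating $x$ from (4.5) with $k=1$ gives $S_1\le(L+(m-1)C)/m$. By (6.1) and Lemma 4.3, every lag and every tardiness is at most

$$\Bigl(H_m-1+\beta+\frac{m-1}m\Bigr)C=(H_{m-1}+\beta)C.\qquad∎$$

In particular, when $C=1$, all lags and tardiness values are at most $m$. We use this crude consequence below.

### 6.2. The lower bound in Theorem 3.2

The following proposition applies with or without preemption.

**Proposition 6.1.** *Suppose that the system of Section 5 has a regular block on which $z(n)\ge z_0\ge0$. Then some job has tardiness at least $z_0+H_{m-1}-O(1/P)$.*

*Proof.* Use the indices (5.4), and put $\mu_j=\max_{a_j<n\le b_j}z(n)\ge0$. For $n>a_j$, we have $\lceil n/P_j\rceil\ge a_j/P_j+1$. The left inequality in (5.1) therefore gives

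$$Y_j(b_j)\ge\mu_j+1-\eta-\frac{b_j-a_j}{P_j}=\mu_j+1-O(1/P). \tag{6.2}$$

Now let $2\le i<j$. Since $\lfloor b_j/P_i\rfloor+1=(b_j+1)/P_i$, the right inequality in (5.1) gives

$$Y_i(b_j)\le\Bigl(Y_i(a_j)-\frac{RP_{j-1}-1}{P_i}\Bigr)\vee\Bigl(\mu_j+\frac1{P_i}\Bigr).$$

We have $Y_i(n)=\ell_i(g(n))+z(n)/P_i\le m+1$, so the first term on the right is negative. Also $Y_1(b_j)\le\mu_j$ by definition. Together with (6.2), this shows that

$$Y_i(b_j)\le Y_j(b_j)-1+O(1/P),\qquad1\le i<j. \tag{6.3}$$

Sum (6.3) over $i<j$ and apply Lemma 5.3. We obtain

$$(j-1)(y_j-1)\ge\sum_{i<j}y_i-O(1/P),\qquad y_1\ge z_0.$$

Since $\sum_{i=1}^{j-1}H_{i-1}=(j-1)(H_{j-1}-1)$, induction yields

$$y_j\ge z_0+H_{j-1}-O(1/P).$$

It remains to exhibit a tardy job. Let $t=g(b_m)$ and $k=\lfloor E_m(t)\rfloor+1$. The $k$th job of task $m$ is completed no earlier than

$$t+k-E_m(t)=k+X_m(b_m).$$

Its deadline is $k+k/(P_m-1)$, and $k\le u_mb_m+2$ by (5.3). Its tardiness is therefore at least

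$$X_m(b_m)-\frac{b_m}{P_m}-\frac2{P_m-1}=y_m-O(1/P).\qquad∎$$

*Proof of the lower bound in Theorem 3.2.* Take $\zeta=0$ and release every round. The system is synchronous periodic, with total utilization $m$.

The idle processor time accumulated by time $t$ is $mt-\sum_iE_i(t)=\sum_i\ell_i(t)$, where the sums run over all tasks. This is bounded in $t$ by Section 6.1. Hence only finitely many slots contain an idle processor.

In every later slot a light job executes, because there are only $m-1$ heavy tasks. For large $n$, apply this to the slot beginning at $g(n)$. Round $n+1$ must have been released by then, so $z(n)\ge0$.

Every sufficiently late block thus satisfies the assumptions of Proposition 6.1 with $z_0=0$. Taking $P$ large proves the theorem. ∎

### 6.3. The lower bound in Theorem 3.3

We use nonpreemptable jobs to keep the frontier above $1-O(1/P)$ throughout a block. Put

$$\delta=8/P,\qquad B=m^2P,\qquad t_*=(2B+2)P_m,\qquad\zeta=1/t_*.$$

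Add $B$ *blocking tasks*, each with execution time $1$ and period $Bt_*$. The total utilization is now $m$. Each blocking task will release at most one job.

**The release pattern.** Start with all rounds released and no blocking jobs. Examine $n=1,\dots,t_*-2$ in order, skipping canceled rounds. If $z(n)<1-\delta$ in the present schedule and an unused blocking task remains, perform a *reset at $n$*: cancel round $n+1$, and release a blocking job at time $n+1-\eta$.

By Lemma 5.1(ii), the canceled jobs had not started before $g(n)-\eta$. They also do not affect which jobs due by $n$ start in the slot beginning at that time. The new job is released after $g(n)$. A reset at $n$ therefore leaves $g(k)$ unchanged for every released round $k\le n$. From now on we consider the final schedule.

**The number of resets.** Suppose there is a reset at $n$. No light job is pending during $[n+1-\delta,n+1)$. Reset indices are at least two apart, so by induction every earlier blocking job has finished by time $n$.

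A processor therefore idles during $[n+1-\delta,n+1-\eta)$, and the new blocking job starts at its release. Thus each reset withholds at least $1+\delta-\eta$ units of processor time from heavy and light jobs. It cancels only $1+\varepsilon-\zeta$ units of their work.

If there are $r$ resets, the total lag of the heavy and light tasks at time $t_*$ is consequently at least

$$r(\delta-\eta-\varepsilon)-\zeta t_*\ge\frac{5r}P-1.$$

By Section 6.1, each heavy task has lag at most $m$. Each light task has tardiness at most $m$, and hence lag at most $m\eta$ at the integer time $t_*$. The total lag is therefore at most $m(m-1)+2m$. It follows that

$$r\le\frac{(m^2+m+1)P}5<B.$$

In particular, the supply of blocking tasks is never exhausted.

**A regular block.** The $B$ ranges $\{a-1,\dots,a+P_m\}$, for $a=2P_m,4P_m,\dots,2BP_m$, are disjoint and lie in $[1,t_*-2]$. One of them contains no reset index. For this $a$, rounds $a,\dots,a+P_m+1$ are released, and

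$$z(n)\ge1-\delta,\qquad a\le n\le a+P_m.$$

Earlier blocking jobs finish before $a\le g(a)$. Later ones are released after $g(a+P_m)$.

It remains to exclude idling during $[g(n-1),g(n))$ for $a<n\le a+P_m$. Since $g(n-1)\ge n-1$, Lemma 5.1(i) excludes it in every slot but the last. The last slot begins at $g(n)-\eta\ge n$. Round $n+1$ is then released and has not been served, so every light task has a current job, and again no processor idles.

The block is therefore regular. Proposition 6.1 with $z_0=1-\delta$ gives tardiness at least $H_{m-1}+1-O(1/P)$. ∎

### 6.4. Proof of Theorem 3.4

The base of the logarithm changes in the Pfair model because lateness takes only integer values.

#### 6.4.1. The upper bound

Put $\Delta_r=L-S_{m-r}$ as before. Since $\beta=0$, we have $\Delta_1=0$.

Let $q\ge1$ be an integer. The integer $x$ in Lemma 4.2 satisfies either $x\ge q$ or $x\le q-1$. Hence

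$$\Delta_r\ge(rq)\wedge(\Delta_{r+1}-q-1),\qquad1\le r<m.$$

If $\Delta_s\ge sq$, downward induction gives $\Delta_r\ge rq-(s-r)$ for $r\le s$. In particular,

$$\Delta_s\ge sq\quad\Longrightarrow\quad\Delta_{\lceil s/2\rceil}\ge\lceil s/2\rceil(q-1).$$

Take $q=\lceil\log_2m\rceil+1$. If $L\ge mq$, repeated halving gives $\Delta_1\ge1$, which is false. Thus $L<mq$.

Now apply (4.5) with $k=1$. If $x\ge q$, then $S_1<q$. Otherwise $S_1\le q+1$. By Lemma 4.3, all lags and tardiness values are at most

$$q+1=\lceil\log_2m\rceil+2\le m+1.$$

#### 6.4.2. The lower bound

The assertion is trivial for $m\le5$, so let $m\ge6$. Take heavy tasks $i=2,\dots,m$ with $u_i=1-1/P_i$, and two light tasks $0,1$, each with utilization $w=(1+\varepsilon)/2$. The total utilization is $m$. In a tie with a heavy task $j$, every task $i<j$ is preferred.

As in Section 6.2, only finitely many slots contain an idle processor. Choose a multiple $a$ of $P_m$ beyond them, and use (5.4). In each slot from $a$ onward, exactly one of the $m+1$ tasks *rests*, that is, does not execute.

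The release times give $E_i(n)\le\lceil u_in\rceil$, so $\ell_i(n)>-1$ at integer times. In this subsection, put

$$Y_1=\ell_0+\ell_1,\qquad X_i(n)=n-E_i(n),\qquad Y_i(n)=\ell_i(n)=X_i(n)-\frac n{P_i}\quad(i\ge2).$$

The sum of the $Y_i$ is constant from $a$ onward, so Lemma 5.3 applies. Define the integers

$$\mu_j=X_j(b_j)-\frac{a_j}{P_j}-1.$$

Since $\ell_j(a_j)$ is an integer greater than $-1$, we have $\mu_j\ge-1$. Also $Y_j(b_j)=\mu_j+1-O(1/P)$.

**Lemma 6.2.** *For $2\le j\le m$,*

$$\ell_i(b_j)\le w\mu_j+1\quad(i=0,1),\qquad\ell_i(b_j)\le\mu_j+\frac1{P_i}\quad(2\le i<j).$$

*Proof.* Fix $i<j$. Task $i$ rests at some time in $[a_j+m+1,b_j)$. Otherwise its lag would fall by

$$(1-u_i)(RP_{j-1}-m-2)\ge m+2,$$

which is impossible because lags at integer times lie in $(-1,m+1]$. Let $[n,n+1)$ be its last resting slot before $b_j$. Then $\ell_i(b_j)\le\ell_i(n+1)$, and $X_i(b_j)=X_i(n+1)$ if $i$ is heavy.

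*Case I: task $i$ has no pending job at $n$.* Then $E_i(n)\ge u_i(n+1)$, so $\ell_i(n+1)\le0$. Since $\mu_j\ge-1$, this suffices for a light task. For a heavy task it gives

$$X_i(b_j)\le\Bigl\lfloor\frac{b_j}{P_i}\Bigr\rfloor=\frac{b_j+1}{P_i}-1,$$

which also suffices.

*Case II: task $i$ has a pending job at $n$.* Task $j$ executes in this slot, on a job with deadline $d$, say. By the tie-breaking rule, the current job of task $i$ is due strictly after $d$. Thus

$$E_i(n)\ge\lfloor u_id\rfloor,\qquad E_j(n)+1\le d-\lceil d/P_j\rceil. \tag{6.4}$$

The tardiness bound gives $d\ge n-m>a_j$. Each job of a heavy task is due exactly two slots after its release, so $d\le n+2\le b_j+1$.

The second inequality in (6.4) now yields

$$X_j(b_j)\ge X_j(n)\ge n+1-d+\frac{a_j}{P_j}+1,$$

that is, $n+1-d\le\mu_j$. For a light task, the first inequality in (6.4) gives

$$\ell_i(n+1)\le w(n+1-d)+1\le w\mu_j+1.$$

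For a heavy task, it gives

$$X_i(b_j)\le n+1-d+\Bigl\lceil\frac d{P_i}\Bigr\rceil\le\mu_j+\frac{b_j+1}{P_i}.\qquad∎$$

The $\mu_j$ are bounded in terms of $m$, so Lemma 6.2 gives

$$\sum_{i=1}^{j-1}Y_i(b_j)\le(j-1)\mu_j+2+O(1/P).$$

Combine this with Lemma 5.3 and $Y_1>-2$. With $\sigma_s=\sum_{i=2}^s(\mu_i+1)-4$, we obtain $(j-1)\mu_j\ge\sigma_{j-1}-O(1/P)$. Both $(j-1)\mu_j$ and $\sigma_{j-1}$ are integers. For $P$ large enough, therefore,

$$(j-1)\mu_j\ge\sigma_{j-1},\qquad2\le j\le m. \tag{6.5}$$

Suppose that $\sigma_s>qs$ for an integer $q$. Induction using (6.5) shows that $\mu_j\ge q+1$ and $\sigma_j>qj$ for all $s<j\le m$. If $2s\le m$, it follows that

$$\sigma_{2s}>qs+(q+2)s=2s(q+1).$$

We may start with $s=5$ and $q=-1$, because $\sigma_5\ge-4$. Doubling $\lfloor\log_2((m-1)/5)\rfloor$ times gives

$$\mu_m\ge\Bigl\lfloor\log_2\frac{m-1}5\Bigr\rfloor\ge\log_2m-4.$$

Finally, let $d=b_m+1-\mu_m\le a+P_m$. The number of jobs of task $m$ due by $d$ is

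$$d-\Bigl\lceil\frac d{P_m}\Bigr\rceil\ge b_m-\mu_m-\frac a{P_m}=E_m(b_m)+1.$$

One of them is completed no earlier than $b_m+1$, and so has tardiness at least $\mu_m$. This proves Theorem 3.4. ∎
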